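\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\concat}{{}^{\frown}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}

\begin{document}

\title{On the intervals of the Medvedev lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
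\maketitle

\begin{abstract} \noindent
We give a short proof of Terwijn's theorem that an interval of the Medvedev
lattice is a finite Boolean algebra unless it has an antichain of size
$2^{2^{\aleph_0}}$, and that under CH each infinite interval has a chain of
that size as well. We show directly that the partial order $\P(2^\omega)$
embeds into every interval that is not a finite Boolean algebra. The embedding
is built by one induction on the natural numbers, with two cases at each
stage. No existence theorem about the Turing degrees is needed.
\end{abstract}

\section{Introduction}

The lattice $\M$ of Medvedev~\cite{Medvedev} orders sets of functions by how
hard it is to compute one of their members. Platek~\cite{Platek} found an
antichain of size $2^{2^{\aleph_0}}$ in $\M$. Dyment~\cite{Dyment} determined
the intervals that consist of their endpoints only, and Sorbi and
Terwijn~\cite{SorbiTerwijn} showed that all other nondegenerate intervals
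contain incomparable elements. Terwijn's dichotomy
\cite[Theorems 2.10 and 4.3]{Terwijn} says much more: an interval is either a
finite Boolean algebra or has an antichain of size $2^{2^{\aleph_0}}$, and in
the second case CH gives a chain of the same size. For background on $\M$ see
the surveys by Sorbi~\cite{Sorbi} and Hinman~\cite{Hinman}.

The argument in \cite{Terwijn} builds the antichain in three steps. It
constructs two incomparable degrees, repeats that construction along a perfect
tree, and then uses a second tree construction to attach Turing independent
labels to the branches. The remaining intervals are treated by means of the
successors of singleton degrees and a cone avoidance theorem. Below, the three
steps are replaced by a single diagonalization (Lemma~\ref{main}), and the
finite case is reduced to comparing finite sets of functions. Apart from the
definitions, the only tool is that a halting computation reads a finite part
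of its oracle. Our references to \cite{Terwijn} are to the preprint of June
2006. Its arXiv record also lists an erratum, whose text we have not seen.
Our proof uses no result from either.

We fix the definitions. Subsets of $\omega^\omega$ are called \emph{mass
problems}. Let $\Phi_0,\Phi_1,\ldots$ list the Turing functionals. We write
$\A\leq_M\B$ if for some $e$ we have $\Phi_e(f)\in\A$ for all $f\in\B$. Here
$\Phi_e(f)$ is a partial function on $\omega$, and $\Phi_e(f)\notin\A$
includes the possibility that it is not total. The lattice $\M$ is the
quotient of this preorder by the associated equivalence~$\equiv_M$. Note that
$\B\subseteq\A$ implies $\A\leq_M\B$. The greatest lower bound of $\A$ and
$\B$ is
$$
\A\times\B=\{0\concat f: f\in\A\}\cup\{1\concat g: g\in\B\},
$$
where $\concat$ is concatenation. As usual, $f\oplus g$ lists $f$ on the even
and $g$ on the odd numbers, and ``$g$ computes $f$'' means $f\leq_T g$. The
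Boolean algebra with $n$ atoms is denoted by $\mathfrak{2}^n$, and
$\cc=2^{\aleph_0}$. An \emph{order embedding} is a map that preserves both
$\leq$ and $\not\leq$.

For any mass problem $\C$ and any \emph{finite} mass problem $\F$,
\begin{equation}\label{finite}
\C\leq_M\F \iff \text{every member of $\F$ computes a member of $\C$.}
\end{equation}
Indeed, initial segments of a fixed length distinguish the members of $\F$,
so finitely many Turing reductions can be combined into one functional.

\section{Intervals in $\M$}\label{intervals}

In this section we show that an interval of $\M$ which is not a finite Boolean
algebra contains a copy of $\P(2^\omega)$. We start from the following
condition on mass problems $\X$ and $\B$, due to Sorbi and
Terwijn~\cite{SorbiTerwijn}:
\begin{equation}\label{condition}
\B\times\F\not\leq_M\X \quad\text{for every finite } \F\subseteq\X.
\end{equation}
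From their construction of an incomparable pair (cf.\
\cite[Lemma 2.1]{Terwijn}) we also take the ideas of using (\ref{condition})
to find one witness at a time, and of keeping witnesses apart by prefixes.
Indexing mass problems by sets of reals goes back to Platek~\cite{Platek}. The
additional idea is to attach to each witness a whole column of variants.
Either one point of the column defeats the current functional outright, or the
functional merely copies continuum many points of the column, and then these
points serve as witnesses.

\begin{lemma}\label{main}
Suppose that $\X$ and $\B$ satisfy {\rm(\ref{condition})}. Then there are mass
problems $\C_I\geq_M\X$, for $I\subseteq 2^\omega$, such that
$$
\B\times\C_I\leq_M\B\times\C_J \iff I\supseteq J.
$$
\end{lemma}

\begin{proof}
We define numbers $0=k_0<k_1<\cdots$, functions $f_e\in\X$, and maps $u_e$
from $2^\omega$ into the \emph{columns}
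$$
\Q_e=\{k_e\concat(f_e\oplus\alpha):\alpha\in 2^\omega\}.
$$
The columns are pairwise disjoint because the $k_e$ are distinct. We put
$$
\C_I=\{u_e(\alpha): e\in\omega,\ \alpha\in I\},
$$
and at stage $e$ we meet the requirement
$$
R_e:\qquad \Phi_e(u_e(\alpha))\notin\B\times\C_I
\quad\text{for all $I\subseteq 2^\omega$ and all $\alpha\in 2^\omega-I$.}
$$
This suffices. We have $\C_I\geq_M\X$ since $f_e$ can be read off uniformly
from any member of $\Q_e$. If $I\supseteq J$ then
$\B\times\C_I\supseteq\B\times\C_J$, so $\B\times\C_I\leq_M\B\times\C_J$. If
$\alpha\in J-I$ then $u_e(\alpha)\in\C_J$ for every $e$, so the requirements
give $\B\times\C_I\not\leq_M\C_J$, and hence
$\B\times\C_I\not\leq_M\B\times\C_J$.

\medskip
\emph{Stage $e$.} We are given $k_e$ and $\D=\bigcup_{i<e}\Q_i$. Since
$\{f_i:i<e\}\leq_M\D$, condition (\ref{condition}) implies
$\B\times\D\not\leq_M\X$. In particular the functional
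$f\mapsto\Phi_e(k_e\concat(f\oplus 0^\omega))$ does not map $\X$ into
$\B\times\D$. So we can choose $f_e\in\X$ such that
$$
\Phi_e(p)\notin\B\times\D, \quad\text{where } p=k_e\concat(f_e\oplus 0^\omega).
$$
This determines $\Q_e$. It remains to define $u_e$ and $k_{e+1}$.

\medskip
\emph{Case 1. Some $q\in\Q_e$ has $\Phi_e(q)\notin\B\times(\D\cup\{q\})$.}
Let $u_e$ be constant with value $q$. Choose $k_{e+1}$ larger than $k_e$, and
larger than $\Phi_e(q)(1)$ if this value is defined. Whatever happens at later
stages, a member $r$ of any $\C_I$ either lies in $\D\cup\{q\}$ or has
$r(0)\geq k_{e+1}$. In both cases $\Phi_e(q)\neq 1\concat r$. As
$\Phi_e(q)\notin 0\concat\B$ either, $R_e$ is met.

\medskip
\emph{Case 2. Otherwise.} Then every $q\in\Q_e$ satisfies
$$
\Phi_e(q)\in\B\times\D \qquad\text{or}\qquad \Phi_e(q)=1\concat q.
$$
The second alternative holds exactly when the first two values of $\Phi_e(q)$
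are $1,k_e$, because no member of $\B\times\D$ begins in this way. It holds
for $q=p$ by the choice of $f_e$. The computation of these two values reads
only a finite part of~$p$. So for a sufficiently large $m$ the second
alternative holds for all the points
$$
u_e(\alpha)=k_e\concat\big(f_e\oplus(0^m\concat\alpha)\big),
\qquad\alpha\in 2^\omega.
$$
Take this as the definition of $u_e$, and let $k_{e+1}=k_e+1$. Since $u_e$ is
injective and the columns are disjoint, $\alpha\notin I$ implies
$u_e(\alpha)\notin\C_I$. Then
$\Phi_e(u_e(\alpha))=1\concat u_e(\alpha)\notin\B\times\C_I$, so $R_e$ is met.
\end{proof}

The next lemma supplies instances of (\ref{condition}). It takes the place of
a lemma of Sorbi and Terwijn (cf.\ \cite[Lemma 2.9]{Terwijn}), whose proof
also uses finite modifications of a function. The search at the end is the
standard one from finite extension arguments in the style of Kleene and
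Post~\cite{KleenePost}.

\begin{lemma}\label{above}
Suppose that $f<_T g$ and that $g$ computes no member of $\B$. Then there is
$\X\geq_M\{f\}$ such that $\X$ and $\B$ satisfy {\rm(\ref{condition})}.
\end{lemma}

\begin{proof}
Let $\X=\{f\oplus(\sigma\concat g):\sigma\in\omega^{<\omega}\}$. Then
$\X\geq_M\{f\}$, and all members of $\X$ are Turing equivalent to $g$. Suppose
that $\B\times\F\leq_M\X$ with $\F\subseteq\X$ finite. No member of $\X$
computes a member of $\B$, so $\F\leq_M\X$. By (\ref{finite}) we also have
$\{g\}\leq_M\F$. Hence one functional $\Phi$ maps every member of $\X$ to $g$.

Now $f$ computes $g(n)$ by searching for a string $\sigma$ such that
$\Phi(f\oplus\sigma)(n)$ halts, with all queries to the second component
answered by $\sigma$. Any long enough initial segment of $g$ is such a string,
and every such string yields the value
$\Phi(f\oplus(\sigma\concat g))(n)=g(n)$. This contradicts $f<_T g$.
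\end{proof}

\begin{theorem}\label{embedding}
Let $\bfA<_M\bfB$ be Medvedev degrees. Then $[\bfA,\bfB]$ is isomorphic to
$\mathfrak{2}^n$ for some $n\geq1$, or there is an order embedding of
$(\P(2^\omega),\supseteq)$ into $[\bfA,\bfB]$.
\end{theorem}

\begin{proof}
Fix $\A\in\bfA$ and $\B\in\bfB$. If some $\X\geq_M\A$ satisfies
(\ref{condition}) with $\B$, then the problems $\B\times\C_I$ of
Lemma~\ref{main} lie between $\A$ and $\B$ and give the embedding. So assume
that no $\X\geq_M\A$ does.

Then every $\X$ with $\A\leq_M\X\leq_M\B$ has a finite subset $\F$ with
$\B\times\F\leq_M\X$. Since $\X$ is below both $\B$ and $\F$, in fact
$\X\equiv_M\B\times\F$. Thus every degree in the interval has this form. Call
a function \emph{weak} if it computes no member of~$\B$. For finite $\F$ and
$\G$, applying (\ref{finite}) to $\B\times\F\leq_M\G$ gives
\begin{equation}\label{compare}
\B\times\F\leq_M\B\times\G \iff
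\text{every weak $g\in\G$ computes some $f\in\F$.}
\end{equation}

Fix a finite $\F$ of least size with $\A\equiv_M\B\times\F$. It is nonempty
because $\A<_M\B$. Its members are weak and pairwise Turing incomparable,
since otherwise (\ref{compare}) would allow us to omit one of them. By
(\ref{compare}) again, $\G\mapsto\B\times\G$ induces an order embedding of
$(\P(\F),\supseteq)$ into $[\bfA,\bfB]$.

To see that this embedding is onto, let $\G$ be any finite set with
$\B\times\G\geq_M\A$. By (\ref{compare}), each weak $g\in\G$ computes some
$f\in\F$. If $f<_T g$, then Lemma~\ref{above} gives an
$\X\geq_M\{f\}\geq_M\A$ satisfying (\ref{condition}), against our assumption.
So $g\equiv_T f$, and (\ref{compare}) yields
$$
\B\times\G\equiv_M\B\times\{f\in\F: f\equiv_T g\text{ for some }g\in\G\}.
$$
Hence $[\bfA,\bfB]$ is isomorphic to $\mathfrak{2}^{|\F|}$ as a partial order,
and therefore as a Boolean algebra.
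\end{proof}

The proof also recovers the description of the finite intervals in
\cite{Terwijn}. Recall Medvedev's successor
$\{f\}'=\{e\concat g: f<_T g,\ \Phi_e(g)=f\}$. In the finite case, let $\F$ be
as above and let $f\in\F$. As $\{f\}'\geq_M\A$, there is a finite
$\G\subseteq\{f\}'$ with $\B\times\G\leq_M\{f\}'$. By Lemma~\ref{above} no
member of $\G$ is weak, so $\B\leq_M\G$ by (\ref{finite}), and hence
$\B\leq_M\{f\}'$. So if $\F=\{f_1,\ldots,f_n\}$, the interval is
$[\B\times\F,\ \B\times\{f_1\}'\times\cdots\times\{f_n\}']$.

The following example is not needed for the proof. It explains why the label
$\alpha$ is not attached to every witness in Lemma~\ref{main}.

\begin{example}
Let $\X$ be a countably infinite Turing antichain, and let $\B$ consist of the
functions that no member of $\X$ computes. Then (\ref{condition}) holds, since
a member of $\X-\F$ computes nothing in $\B\times\F$. All but countably many
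$\alpha\in 2^\omega$ belong to $\B$. Any set $\C$ of functions
$\alpha\oplus f$ with such labels $\alpha$ is a subset of $\B$, so that
$\B\times\C\equiv_M\B$. Thus Turing independent labels alone do not keep the
meets with $\B$ incomparable, which affects the last step of the proof of
\cite[Lemma 2.3]{Terwijn} in the preprint. In Lemma~\ref{main} the witnesses
of Case~1, which are shared by all $\C_I$ with $I\neq\emptyset$, prevent this
collapse.
\end{example}

\section{Chains and antichains}

It remains to transfer chains and antichains from $\P(2^\omega)$ to the
interval. The set theory involved is classical (cf.\
\cite[Section 3]{Terwijn}), and we give the proof for completeness.

\begin{proposition}\label{sets}
$\P(2^\omega)$ has an antichain of size $2^{\cc}$. If $2^{<\cc}=\cc$, in
particular if CH holds, then it has a chain of size $2^{\cc}$.
\end{proposition}

\begin{proof}
We may replace $2^\omega$ by any set of size $\cc$. The graphs of the
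functions from $\cc$ to $\{0,1\}$ form an antichain of $2^{\cc}$ subsets of
$\cc\times\{0,1\}$.

For the chain, order these functions lexicographically, and let $D$ consist of
those that vanish from some $\xi<\cc$ on. The hypothesis gives $|D|=\cc$. If
$x<y$, then truncating $y$ just after its first difference with $x$ and
padding with zeros gives a $d\in D$ with $x<d\leq y$. So the sets
$\{d\in D:d\leq x\}$ form a chain of $2^{\cc}$ distinct subsets of $D$.
\end{proof}

\begin{theorem}[Terwijn \cite{Terwijn}]\label{dichotomy}
For Medvedev degrees $\bfA<_M\bfB$, exactly one of the following holds:
\begin{enumerate}
\item[\rm(i)] $[\bfA,\bfB]$ is isomorphic to $\mathfrak{2}^n$ for some
$n\geq1$;
\item[\rm(ii)] $[\bfA,\bfB]$ has an antichain of size $2^{2^{\aleph_0}}$.
\end{enumerate}
If {\rm(ii)} holds and $2^{<\cc}=\cc$, in particular under CH, then
$[\bfA,\bfB]$ also has a chain of size $2^{2^{\aleph_0}}$.
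\end{theorem}

\begin{proof}
Order embeddings preserve chains and antichains, so this follows from
Theorem~\ref{embedding} and Proposition~\ref{sets}.
\end{proof}

Theorem~\ref{embedding} also gives information about chains without any
assumption on cardinal arithmetic. Shafer~\cite[Theorem 4.3.1]{Shafer} proved
that $\M$ and $\P(2^\omega)$ have chains of the same cardinalities. Lempp,
Marcone and Valenti~\cite[Section 2.1]{LMV} observed that his proof gives
more: a linear order embeds into $\M$ if and only if it embeds into
$(\P(2^\omega),\supseteq)$. Combining this with Theorem~\ref{embedding} we
obtain:

\begin{corollary}
A linear order that embeds into $\M$ embeds into every infinite interval
of~$\M$.
\end{corollary}

\end{document}
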